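# Interior scattering and the shape of the resolved bouncing singularity in regular AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal two-point function dual to an AdS-Schwarzschild black hole diverges at the complex time of a null geodesic that bounces off the singularity. It was recently argued, from the quasinormal modes of Hayward-type geometries, that a regular core turns this divergence into a smooth bump. In this paper we prove this statement for small cores and compute the bump. We treat a general class of regular AdS black holes with flat or spherical horizons, for every boundary dimension $d\ge3$ and every $\Delta>d/2$, at zero momentum. We first derive an exact formula for the continued correlator in terms of the reflection coefficient between the outer and inner horizons. For a small higher-curvature parameter $a$, the bump has width $\epsilon\propto a^{(d-1)/d}$ and height proportional to $\epsilon^{-(2\Delta-d+1)}$. Its limiting shape is a fractional derivative of the Fourier transform of the reflection coefficient of the core. We then show that this shape determines the core metric uniquely, and with it the whole tower of quasi-topological couplings.

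## 1 Introduction

Black hole singularities are expected to be removed by corrections to Einstein gravity. Since the corrections act deep behind the horizon, it is hard to find an observable that tests a proposed resolution. In the AdS/CFT correspondence, one candidate is the thermal two-point function continued to complex time. Here we ask what this function looks like after the singularity has been resolved, and how much of the resolved geometry it retains.

Let us recall the AdS-Schwarzschild case. The two-sided correlator $C(t)$ is holomorphic for $|\mathrm{Im}\,t|<\beta/2$. Its continuation diverges at a time $t_c$ on the first real section, $\mathrm{Im}\,t=\beta$, which is the arrival time of a bouncing null geodesic [2–7]. Corrections to this divergence and to the high quasinormal modes (QNMs) probe the Kasner region [8, 9]. Stringy effects can smooth or remove it [7, 10], and so can finite $G_N$ [11–13], for which Gaussian profiles were found in [12, 13].

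Regular black holes give a classical model of the resolution. They solve quasi-topological gravities with infinitely many curvature corrections [14–16]. Chen, Hikida and Koga [1] computed the asymptotic QNMs of the Hayward-type AdS solution and inserted them into the thermal product formula [6]. They found that the bouncing singularity moves off the real section, and inferred that a bump remains. (See [17] for high overtones of asymptotically flat regular black holes.) That analysis concerns one model and gives neither the height nor the shape of the bump. As noted in [1], it also requires $|\omega|a^{(d-1)/d}\gg1$, so it does not connect to the singular geometry. We will see that the bump is built from frequencies $|\omega|a^{(d-1)/d}\sim1$.

We use a different method, which needs no QNMs. The ingoing solution has poles at the Matsubara frequencies [18]. Every reflection amplitude formed from it inherits these poles, with residues that do not depend on what does the reflecting. This lets us trade reflection at the AdS boundary for reflection inside the black hole. Such "redundant" poles are classical in inverse scattering [19]. The potential behind a horizon was related to exterior scattering data in [20], and exterior metrics were reconstructed from boundary correlators in [21]. Scattering between two horizons was developed for charged black holes in [22].

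Our first result is the exact formula (3.12) for $C(t)$ on the real section. The main result is its limit for a small core. With $\nu=\Delta-d/2$, mass parameter $m$ and $\epsilon=a^{(d-1)/d}m^{-1/d}$, we prove

$$
\lim_{a\to0}\epsilon^{2\nu+1}\,C(t_c+\epsilon\tau)=ie^{-2\pi i\nu}B(\tau),\qquad
B(\tau)=\int_{-\infty}^{\infty}\frac{d\Omega}{2\pi}\,(-i\Omega)^{2\nu}\hat R(\Omega)\,e^{i\Omega\tau}. \tag{1.1}
$$

Here $\hat R$ is the reflection coefficient for the passage from the Kasner region to the de Sitter core. It is independent of $\Delta$, the mass, the AdS radius and the horizon topology. We also prove that different cores give different functions $B$.

As checks, we recover from $B$ both the AdS-Schwarzschild singularity, including its coefficient, and the two nearest complex singularities found in [1].

Section 2 introduces the correlator and the geometries. Section 3 derives the exact formula, and section 4 takes the limit (1.1) and performs the checks. In section 5 we recover the core from the bump. Section 6 contains conclusions and open problems. Two geometric estimates are proved in appendices A and B.

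## 2 CFT correlator and regular AdS black holes

In this section we express the correlator through solutions of the radial equation, and then specify the class of geometries.

### 2.1 Thermal two-point function

We consider

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Sigma_K^2$$

in $d+1\ge4$ dimensions, with a flat ($K=0$) or spherical ($K=1$) horizon. The outer horizon is at $r_+$, and $\kappa=2\pi/\beta=f'(r_+)/2$. If $f\simeq r^2/L_{\rm eff}^2$ at large $r$, the scalar mass obeys $M^2L_{\rm eff}^2=\nu^2-d^2/4$, and we take $\nu>0$.

As in [1], we keep the mode of zero (angular) momentum. Writing it as $e^{-i\omega t}r^{(1-d)/2}\psi$ gives

$$
\psi''+(\omega^2-V)\psi=0,\qquad z=\int_r^\infty\frac{dr'}{f},\qquad V=r^{\frac{1-d}2}\partial_z^2\,r^{\frac{d-1}2}+M^2f. \tag{2.1}
$$

The ingoing and normalizable solutions are fixed by

$$
h_\omega\simeq e^{i\omega z}\quad(z\to\infty),\qquad \varphi_\omega\simeq\frac{\sqrt\pi\,z^{\nu+1/2}}{2^{\nu+1/2}\Gamma(\nu+1)}\quad(z\to0).
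$$

We denote Wronskians by $[u,v]=uv'-u'v$, so that $[h_{-\omega},h_\omega]=2i\omega$. The spectral function, normalized to approach $\omega^{2\nu}$, is [3, 6]

$$
\varrho(\omega)=\frac{\omega}{\mathcal J(\omega)\mathcal J(-\omega)},\qquad \mathcal J(\omega)=[h_\omega,\varphi_\omega]. \tag{2.2}
$$

The two-sided correlator and the commutator are

$$
C(t)=\int\frac{d\omega}{2\pi}\frac{\varrho(\omega)\,e^{-i\omega t}}{2\sinh(\beta\omega/2)},\qquad g(t)=\int\frac{d\omega}{2\pi}\,\varrho(\omega)\,e^{-i\omega t}.
$$

They obey $C(t+i\beta/2)=C(t-i\beta/2)+g(t)$. Continuing $g$ from the positive real axis therefore gives

$$
C(t+i\beta)=C(t)+g(t+i\beta/2). \tag{2.3}
$$

Throughout, the real section is reached by moving upward at large $\mathrm{Re}\,t$ and then moving left along it. For AdS-Schwarzschild this path runs into the bouncing singularity.

### 2.2 Geometry

We take

$$
f(r)=K-\frac{r^2}{a}\,Y(w),\qquad w=a\left(\frac m{r^d}-\frac1{L^2}\right), \tag{2.4}
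$$

with $a,m>0$. The function $Y$ is assumed to satisfy the following conditions.

- It is holomorphic in a disc around $w=0$ and in a sector around the positive axis.
- $Y(w)=w+O(w^2)$, and $Y(w)>0$ for $w>0$.
- $Y(w)\to1$ as $w\to\infty$ in the sector.

Metrics of this form solve quasi-topological gravity for $d\ge4$. The couplings are the Taylor coefficients of the inverse function of $Y$ [14–16]. The geometry of [1] has $Y=w/(1+w)$. Other examples are the Dymnikova type $1-e^{-w}$ and the Bardeen type $w/\sqrt{1+w^2}$.

As $a\to0$ with $m$, $L$ and $\nu$ fixed, $f$ tends to the AdS-Schwarzschild function $f_0=K+r^2/L^2-mr^{2-d}$. For small $a$ there is an inner horizon at $r\simeq\sqrt a$ if $K=1$, and a degenerate one at $r=0$ if $K=0$.

Between the horizons we set $F=-f>0$ and $z=x+i\beta/4$, so that $dr/dx=F$. The coordinate $x$ covers the whole real line, with the outer horizon at $+\infty$ and the inner one at $-\infty$. The interior potential $V_{\rm in}(x)=V(x+i\beta/4)$ satisfies

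$$
V_{\rm in}=\frac{dp}{dx}+p^2-\frac{M^4r^2}{d^2},\qquad p=\frac{(d-1)F}{2r}-\frac{M^2r}{d}. \tag{2.5}
$$

This follows by direct substitution. It will give a bound that does not deteriorate when the core becomes small.

## 3 Interior scattering from CFT correlator

In this section $a$ is finite, and the form (2.4) is not needed. We use only three properties of the background.

**(A)** The function $q=V-(\nu^2-\frac14)/z^2$ is holomorphic near the closed sector
$$\Sigma=\{z:|\arg(z+\delta)|\le\theta\},\qquad \delta>0,\quad 0<\theta<\pi/2 .$$
Moreover $V=\sum_{j\ge1}V_je^{-2j\kappa z}$ converges absolutely for $\mathrm{Re}\,z\ge x_1$, with some $x_1>0$.

**(B)** $\mathcal J(\omega)\ne0$ for $\mathrm{Im}\,\omega\ge0$.

**(C)** $V_{\rm in}$ is holomorphic in a strip $|\mathrm{Im}\,x|\le\gamma$, and is $O(|x|^{-2})$ at both of its ends.

Property (B) is linear stability, and (C) says that no singularity is met before the inner horizon. We verify all three for (2.4) in section 4. Below we collect high-frequency estimates, isolate the single-bounce part of $g$, and continue that part to the real section.

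### 3.1 Complex WKB estimates

Near the horizon we have $h_\omega=e^{i\omega z}\sum_{j\ge0}h_je^{-2j\kappa z}$, where $h_0=1$ and

$$4j\kappa(j\kappa-i\omega)\,h_j=\sum_{l=1}^jV_l\,h_{j-l}.$$

If $\omega$ is at least $\kappa/2$ away from all the points $-ij\kappa$, then $|4j\kappa(j\kappa-i\omega)|\ge\kappa|\omega|$. Summing the recursion gives, for large $|\omega|$ and $\mathrm{Re}\,z\ge x_1$,

$$
h_\omega=e^{i\omega z}\big(1+O(1/\omega)\big),\qquad h_\omega'/h_\omega=i\omega+O(1). \tag{3.1}
$$

The poles at the excluded points are at most simple. The residue at the $n$-th pole is a solution that starts with $e^{-n\kappa z}$. Hence there are constants $c_n$ such that

$$
\mathop{\rm Res}_{\omega=in\kappa}h_{-\omega}=c_n\,h_{in\kappa}. \tag{3.2}
$$

Near the boundary we compare with the solution for $q=0$,

$$e_\omega(z)=\sqrt{\pi\omega z/2}\;e^{i\pi(2\nu+1)/4}H^{(1)}_\nu(\omega z).$$

We use the standard Volterra estimate [23]. Consider a ray or segment in $\Sigma$ that starts at $0$ and has $0\le\arg(\omega z)\le\pi$. For $|z'|\ge|z|\ge1/|\omega|$, the Volterra kernel built from Hankel functions is $O(|\omega|^{-1}e^{\mathrm{Im}\,\omega(z'-z)})$. Since $q$ is integrable, the solution that matches $e_\omega$ at the far end differs from it by $O(e^{i\omega z}/\omega)$. Their derivatives differ by $O(e^{i\omega z})$.

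For $|\omega z|\le1$ the effect of $q$ is of relative order $\omega^{-2}$. Wronskians evaluated at $|\omega z|=1$ thus take their $q=0$ values up to relative errors $O(1/\omega)$. Applying this along the rays with $|\arg z|\le\theta$, we find

$$
\mathcal J(\omega)=(-i\omega)^{\frac12-\nu}\big(1+O(1/\omega)\big),\qquad-\theta\le\arg\omega\le\pi+\theta. \tag{3.3}
$$

For $-\pi\le\arg\omega\le0$ we introduce an auxiliary solution $u_\omega$. It has the same value and derivative as $e_\omega$ at $z=\delta e^{i\pi}$, and is continued to $z>0$ through the upper half-plane. The estimate on the segment $[-\delta,0]$ gives $[h_{-\omega},u_\omega]=2i\omega(1+O(1/\omega))$. We rescale $u_\omega$ so that this Wronskian is exactly $2i\omega$. Then

$$
A(\omega)\equiv[u_\omega,\varphi_\omega]=(-i\omega)^{\frac12-\nu}\big(1+O(1/\omega)\big),\qquad-\pi\le\arg\omega\le0, \tag{3.4}
$$

and $A$ is holomorphic there for large $|\omega|$. With this normalization,

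$$
h_\omega=u_\omega+b\,h_{-\omega},\qquad \mathcal J(\omega)=A(\omega)+b(\omega)\mathcal J(-\omega),\qquad b=\frac{[h_\omega,u_\omega]}{2i\omega}. \tag{3.5}
$$

Now let $\arg\omega=-\theta$. The upper edge of $\Sigma$ is then an anti-Stokes line on which $V$ is integrable. So $h_\omega=O(e^{i\omega z})$ and $h'_\omega=O(\omega e^{i\omega z})$ all the way down to $z=-\delta$. The same bounds hold for $u_\omega$ at that point, and evaluating the Wronskian there gives

$$
b(\omega)=O\big(e^{-2\delta|\omega|\sin\theta}\big),\qquad\arg\omega=-\theta. \tag{3.6}
$$

We fix a half-odd multiple $\mu$ of $\kappa$, large enough that these estimates and (3.11) below hold for $|\omega|\ge\mu$.

### 3.2 Single-bounce contribution

Equation (3.5) implies the algebraic identity

$$
\varrho(\omega)=-\frac{\omega}{A^2}\frac{\mathcal J(\omega)}{\mathcal J(-\omega)}+\frac{2\omega}{A\,\mathcal J(-\omega)}+\frac{\omega\,b^2}{A^2}\frac{\mathcal J(-\omega)}{\mathcal J(\omega)}. \tag{3.7}
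$$

We insert it into $g(t)$ for real $|\omega|\ge\mu$ and $t>0$. The interval $|\omega|<\mu$, like any finite arc, contributes an entire function of $t$. Polynomial growth does not obstruct the contour deformations below, since we may divide the integrand by a power of $\omega$ and differentiate in $t$ afterwards.

The second term of (3.7) is holomorphic and polynomially bounded for $\mathrm{Im}\,\omega\le0$, $|\omega|\ge\mu$. Closing the contour downward leaves only a semicircle, so this term contributes an entire function.

By (3.3)–(3.5), the third term is holomorphic and polynomially bounded within an angle $\theta$ below the real axis. The integral over the negative half-line is holomorphic for $\mathrm{Im}\,t>0$, and rotating that half-line continues it across $t>0$. We rotate the positive half-line to $\arg\omega=-\theta$. Because $b$ appears squared, (3.6) makes this integral converge for

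$$\mathrm{Im}\big[e^{-i\theta}(t+4\delta)\big]<0 .$$

This half-plane contains the interior of the dilated sector $4\Sigma$.

In the first term we replace $\omega$ by $e^{-i\pi}\omega$. Let $\mathcal C$ be the real axis with $[-\mu,\mu]$ replaced by the upper semicircle. We obtain

$$
g(t)=g_1(t)+E(t),\qquad g_1(t)=\int_{\mathcal C}\frac{d\omega}{2\pi}\,N(\omega)\left(-\frac{\mathcal J(-\omega)}{\mathcal J(\omega)}\right)e^{i\omega t}, \tag{3.8}
$$

where, for $\mathrm{Im}\,\omega\ge0$,

$$
N(\omega)=-\frac{\omega}{A(e^{-i\pi}\omega)^2}=ie^{-2\pi i\nu}(-i\omega)^{2\nu}\big(1+O(1/\omega)\big). \tag{3.9}
$$

The remainder $E$ is holomorphic in the upper half of the interior of $4\Sigma$ and across the positive axis. Its bounds on compact sets depend only on $\nu$, $\kappa$, $\mu$, the data in (A), and a lower bound for $|\mathcal J|$ on $[-\mu,\mu]$.

By (3.2), the bracket in (3.8) has residue $-c_n$ at $\omega=in\kappa$. Evaluating $\mathcal J(-\omega)$ at $z=x_1$ with (3.1) bounds the bracket by a power of $|\omega|$ times $e^{2x_1\mathrm{Im}\,\omega}$ on the semicircles $|\omega|=(n+\frac12)\kappa$. For $t>2x_1$ we may therefore close the contour upward:

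$$
g_1(t)=-i\sum_{n\kappa>\mu}c_n\,N(in\kappa)\,e^{-n\kappa t}. \tag{3.10}
$$

This series defines a holomorphic function for $\mathrm{Re}\,t>2x_1$. Shifting $t$ by $i\beta/2$ multiplies its $n$-th term by $(-1)^n$.

### 3.3 Continuation to the real section

We next show that the same signs are produced by scattering in the interior. Set

$$h^{\rm in}_\omega(x)=e^{\beta\omega/4}h_\omega(x+i\beta/4),$$

which behaves as $e^{i\omega x}$ at the outer horizon. It obeys (3.1), and it obeys (3.2) with $c_n$ replaced by $(-1)^nc_n$. Let $\chi_\omega$ be the solution with $\chi_\omega\simeq e^{-i\omega x}$ as $x\to-\infty$. The interior reflection coefficient is defined by

$$\chi_\omega\propto h^{\rm in}_{-\omega}+R(\omega)\,h^{\rm in}_\omega,\qquad R=-\frac{[h^{\rm in}_{-\omega},\chi_\omega]}{[h^{\rm in}_\omega,\chi_\omega]}.$$

For real $\omega$, flux conservation gives $|R|\le1$. Since $x$ is a time coordinate, $R$ is a ratio of Bogoliubov coefficients.

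To control $R$ in the upper half-plane, put $y=-i\omega$, $\mu_0=|M^2|r_+/d$ and $\lambda=\chi_\omega'/\chi_\omega|_{x_1}$. We multiply the wave equation by $\bar\chi_\omega$, integrate over $x<x_1$, and use (2.5). The result is

$$
\big(\lambda-p(x_1)\big)|\chi_\omega(x_1)|^2=\int_{-\infty}^{x_1}\!\Big[|\chi_\omega'-p\chi_\omega|^2+\Big(\mu_0^2-\frac{M^4r^2}{d^2}\Big)|\chi_\omega|^2+(y^2-\mu_0^2)|\chi_\omega|^2\Big]dx .
$$

The first two terms are nonnegative. For $|y|>\mu_0$, let $\tilde y=(y^2-\mu_0^2)^{1/2}$ with $\mathrm{Re}\,\tilde y>0$. The right side divided by $\tilde y$ has positive real part. Thus $\chi_\omega(x_1)\neq0$ and

$$|\lambda-p(x_1)+\tilde y|\ge\max\big(|\tilde y|,\,|\lambda-p(x_1)|\big).$$

For large $|y|$ this implies $|\lambda+y|\ge(|\lambda|+|y|)/4$.

By (3.1), the denominator of $R$ equals $h^{\rm in}_\omega\chi_\omega\,(\lambda+y+O(1))$ at $x_1$, so it has no zeros for $|\omega|\ge\mu$. The only poles of $R$ there are at $in\kappa$, with residues $-(-1)^nc_n$. At distance at least $\kappa/2$ from them,

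$$
|R(\omega)|\le{\rm const}\cdot e^{2x_1\mathrm{Im}\,\omega},\qquad \mathrm{Im}\,\omega\ge0,\quad|\omega|\ge\mu. \tag{3.11}
$$

The interior enters this bound only through $\mu_0$ and $p(x_1)$.

For $t>2x_1$ we can now evaluate $\int_{\mathcal C}\frac{d\omega}{2\pi}NRe^{i\omega t}$ by residues. We get (3.10) with an extra factor $(-1)^n$, which is $g_1(t+i\beta/2)$. Together with (2.3) and (3.8), this gives

$$
\boxed{\;C(t+i\beta)=\int_{\mathcal C}\frac{d\omega}{2\pi}\,N(\omega)R(\omega)\,e^{i\omega t}+\mathcal E(t)\;} \tag{3.12}
$$

with $\mathcal E(t)=C(t)+E(t+i\beta/2)$.

It remains to extend (3.12) to smaller $t$. Shifting the line of $x$ by $i\sigma$, with $|\sigma|\le\gamma$, multiplies the reflection coefficient by $e^{-2\omega\sigma}$. By the Volterra estimate, the shifted coefficient has modulus at most one once $|\omega|$ exceeds a fixed multiple of $\int|V_{\rm in}(x+i\sigma)|dx$. For such real $\omega$,

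$$
|R(\omega)|\le e^{-2\gamma|\omega|}. \tag{3.13}
$$

The integral in (3.12) is therefore holomorphic in the whole strip $|\mathrm{Im}\,t|<2\gamma$.

We conclude that (3.12) holds, and that $C(t+i\beta)$ is holomorphic, whenever $|\mathrm{Im}\,t|<\min(2\gamma,\beta/2)$ and $t+i\beta/2$ lies in the interior of $4\Sigma$. The factor four is essential. The sector $\Sigma$ must exclude the black hole singularity, yet $4\Sigma$ can contain the bouncing time.

## 4 Shape of the bump

We now specialize to (2.4) and take $a\to0$. We first identify the limiting interior problem, then derive (1.1), and finally compare with earlier results.

### 4.1 Core geometry

In the AdS-Schwarzschild geometry the singularity lies at $z_*=x_*+i\beta_0/4$, where $\beta_0$ is the inverse temperature at $a=0$. We define $t_c=2x_*+i\beta$. The correction to Einstein gravity matters when $w\sim1$, so we rescale

$$
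r=r_a\hat r,\qquad x=x_*+\epsilon\xi,\qquad r_a=(am)^{1/d},\qquad\epsilon=a/r_a .
$$

The function $\eta(w)=1/Y(w)-1/w$ is bounded for $w>0$. With $F_0=-f_0$, we have the exact relation

$$
\frac1F-\frac1{F_0}=\frac{a\,\eta(w)}{r^2}\,\frac{(F+K)(F_0+K)}{FF_0}.
$$

We integrate it from $r_a\hat r$ to a small fixed radius $r_0$. On this range the last factor is bounded, and it tends to one at fixed $\hat r$. The value of $x(r_0)$ differs from its AdS-Schwarzschild value by $O(a)=o(\epsilon)$. Also $\int_0^rdr'/F_0\simeq r^{d-1}/((d-1)m)$. Dominated convergence then gives, in the limit,

$$
\xi=\frac{\hat r^{\,d-1}}{d-1}-\int_{\hat r}^\infty\eta(s^{-d})\frac{ds}{s^2},\qquad\frac{d\hat r}{d\xi}=\hat r^2\,Y(\hat r^{-d}). \tag{4.1}
$$

At fixed $\hat r$, the relative effect of $K$ is $O(a^{1-2/d})$, and $\epsilon^2M^2F=O(a)$. Hence

$$
\epsilon^2V_{\rm in}(x_*+\epsilon\xi)\;\to\;\hat V(\xi)=\hat r^{\frac{1-d}2}\partial_\xi^2\,\hat r^{\frac{d-1}2}. \tag{4.2}
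$$

This potential is smooth on the whole line. It behaves as $-1/(4\xi^2)$ in the Kasner region $\xi\to+\infty$, and as $(d^2-1)/(4\xi^2)$ in the de Sitter region $\xi\to-\infty$.

We define $\hat R(\Omega)$ as its reflection coefficient. That is, the solution of $\psi''+(\Omega^2-\hat V)\psi=0$ that is proportional to $e^{-i\Omega\xi}$ at $-\infty$ behaves as $e^{-i\Omega\xi}+\hat Re^{i\Omega\xi}$ at $+\infty$.

### 4.2 Scaling limit

Appendix A shows that AdS-Schwarzschild satisfies (A) and (B), with a sector $\Sigma$ that contains $z_*/2$ in its interior. These properties persist for small $a$, as we now check.

The function $v=1/r$ solves $dv/dz=v^2f$. The right side is holomorphic in $(v,a)$ for bounded $v$ and small $a$, and has no term linear in $v$. So $q$ is holomorphic and continuous in $a$ on any bounded part of $\Sigma$. At large $\mathrm{Re}\,z$, linearization at the simple zero $v=1/r_+$ gives a convergent series in $e^{-2\kappa z}$ that is also continuous in $a$. Hence (A) holds with constants independent of $a$. Property (B) follows from continuity on $|\omega|\le\mu$ and from (3.3) outside.

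Since $2z_*$ is interior to $4\Sigma$, the remainder $\mathcal E$ is bounded near $t=2x_*$, uniformly in $a$. By (3.11), so is the contribution of the semicircle of $\mathcal C$.

Appendix B shows that (C) holds with $\gamma=\gamma_0\epsilon$, and that in this strip

$$
|V_{\rm in}(x)|\le\frac{\rm const}{\epsilon^2+|x-x_*|^2}. \tag{4.3}
$$

Both constants are independent of $a$. The convergence in (4.2) therefore holds in $L^1$. At nonzero frequency, the solutions with plane-wave asymptotics depend continuously on the potential in $L^1$. Thus

$$
e^{2i\Omega x_*/\epsilon}R(\Omega/\epsilon)\to\hat R(\Omega)\qquad(\Omega\in\mathbb R,\ \Omega\ne0).
$$

Moreover, $|R|\le1$, (3.13) and (4.3) bound the left side by ${\rm const}\cdot e^{-2\gamma_0|\Omega|}$.

We set $t=2x_*+\epsilon\tau$ and $\omega=\Omega/\epsilon$ in (3.12), and use (3.9). Dominated convergence yields

$$
\boxed{\;\epsilon^{2\nu+1}C(t_c+\epsilon\tau)\;\to\;ie^{-2\pi i\nu}\int_{-\infty}^{\infty}\frac{d\Omega}{2\pi}\,(-i\Omega)^{2\nu}\hat R(\Omega)\,e^{i\Omega\tau}\;} \tag{4.4}
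$$

uniformly on compact subsets of $|\mathrm{Im}\,\tau|<2\gamma_0$. This is (1.1).

Section 5 shows that $\hat R$ does not vanish identically. The height of the bump is therefore exactly of order $a^{-(d-1)(2\nu+1)/d}$. Since $\hat R(-\Omega)=\hat R(\Omega)^*$, the profile $B(\tau)$ is real on the real axis. Its Fourier transform is continuous and vanishes at $\Omega=0$, so $B$ must change sign.

The squared modulus of this transform is $|\Omega|^{4\nu}n_\Omega/(1+n_\Omega)$, where $n_\Omega=|\hat R|^2/(1-|\hat R|^2)$. The bump thus measures the number $n_\Omega$ of particles created in the passage from the Kasner region to the core.

### 4.3 Comparison with known singularities

The two checks in this subsection use leading-order matching and the Born approximation. None of the proofs relies on them.

We first consider the tails of $B$, which are governed by small $\Omega$. The field $\phi=\hat r^{(1-d)/2}\psi$ obeys

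$$\partial_\xi(\hat r^{d-1}\partial_\xi\phi)=-\Omega^2\hat r^{d-1}\phi .$$

The solution defining $\hat R$ leaves the core with a flux of order $\Omega^2$, so it has no logarithmic part in the Kasner region. There $\psi\propto\sqrt\xi\,J_0(\Omega\xi)$, which gives $\hat R(\pm0)=\mp i$. Hence

$$
B(\tau)\simeq\frac{\Gamma(2\nu+1)}{\pi|\tau|^{2\nu+1}}\times\begin{cases}1,&\tau\to+\infty,\\-\cos2\pi\nu,&\tau\to-\infty.\end{cases} \tag{4.5}
$$

For the AdS black brane, the spectral function is known to contain the term $-2e^{-i\pi\nu}\omega^{2\nu}e^{2i\omega z_*}$; see eq. (4.12) of [6] and eq. (21) of [5]. Its Fourier transform contributes

$$\frac{ie^{-2\pi i\nu}\,\Gamma(2\nu+1)}{\pi\,(t-t_c)^{2\nu+1}}$$

to $C(t)$. This agrees with the first line of (4.5) in power, magnitude and phase. The second line is the average of the continuations above and below the AdS-Schwarzschild singularity.

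We next consider large $\Omega$ for the Hayward type. In this case $\eta=1$, and

$$\xi=\frac{\hat r^{\,d-1}}{d-1}-\frac1{\hat r}.$$

The points $\hat r=e^{\mp i\pi/d}$ are mapped to $\xi_0=-\frac d{d-1}e^{i\pi/d}$ and $\xi_0^*$. Near the first of them, $\hat V\propto(\xi-\xi_0)^{-3/2}$. The Born approximation gives

$$\hat R\simeq\frac1{2i\Omega}\int\hat Ve^{-2i\Omega\xi}d\xi\;\propto\;\Omega^{-1/2}e^{-2i\Omega\xi_0}\qquad(\Omega\to+\infty).$$

So $B$ has singularities of order $2\nu+\frac12$ at $\tau=2\xi_0$ and $\tau=2\xi_0^*$. For small $a$, these are the positions and the order of the singularities $t_{100}$ and $t_{101}$ of [1]. The real section passes between them.

## 5 Core geometry from the bump

In this section we show that $B$ determines $Y$, for given $d$ and $\nu$. By Fourier inversion, $B$ determines $\hat R$ at all real $\Omega\neq0$. The usual uniqueness theorem on the line [24] assumes $\int(1+|\xi|)|\hat V|d\xi<\infty$, which fails here. We therefore adapt the classical Liouville argument [19].

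Let $H_\Omega\simeq e^{i\Omega\xi}$ at $+\infty$ and $X_\Omega\simeq e^{-i\Omega\xi}$ at $-\infty$ be solutions for $\mathrm{Im}\,\Omega\ge0$, $\Omega\neq0$. Define $T=2i\Omega/[X_\Omega,H_\Omega]$. On the real axis,

$$TX_\Omega=H_{-\Omega}+\hat RH_\Omega .$$

Gronwall's inequality applied to the Volterra equation gives

$$
|e^{-i\Omega\xi}H_\Omega(\xi)|\le\exp\int_\xi^\infty\min\big(s-\xi,|\Omega|^{-1}\big)\,|\hat V(s)|\,ds .
$$

Since $s^2|\hat V(s)|\to1/4$, we have $H_\Omega=O(|\Omega|^{-1/3})$ as $\Omega\to0$. In the same way, $X_\Omega$ grows at most like a power of $1/|\Omega|$.

We also have $|T|\le1$ in the upper half-plane. To see this, write $\hat V=\hat p'+\hat p^2$, where $\hat p=\frac{d-1}2\partial_\xi\log\hat r=O(1/|\xi|)$. Cutting off $\hat p$ smoothly at large $|\xi|$ gives compactly supported potentials that converge to $\hat V$ in $L^1$. Their Schrödinger operators factorize as $(-\partial_\xi-\hat p)(\partial_\xi-\hat p)$, so they have no bound states. Their transmission coefficients are then bounded by one, by the maximum principle, and the bound passes to the limit.

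Suppose that two cores, labelled 1 and 2, have the same $\hat R$. At fixed $\xi$ consider

$$\Phi(\Omega)=T_1X_{1,\Omega}H_{2,\Omega}-T_2X_{2,\Omega}H_{1,\Omega}.$$

This function is holomorphic in the upper half-plane and vanishes at infinity. On the real axis the reflection coefficients cancel, leaving

$$\Phi=H_{1,-\Omega}H_{2,\Omega}-H_{2,-\Omega}H_{1,\Omega}.$$

This is odd in $\Omega$, so the rule $\Phi(-\Omega)=-\Phi(\Omega)$ extends $\Phi$ holomorphically to all $\Omega\ne0$. The bounds above allow at most a pole at the origin. Since $\Phi=O(|\Omega|^{-2/3})$ on the real axis, there is no pole. Liouville's theorem gives $\Phi=0$.

Thus $T_1X_1/H_1=T_2X_2/H_2$. Differentiating in $\xi$ gives $H_1^2=H_2^2$, and hence $\hat V_1=\hat V_2$. The argument also applies with $\hat V_2=0$, which proves that $\hat R\not\equiv0$.

Finally, $\hat r^{(d-1)/2}$ is the zero-energy solution of $\hat V$ that decays at $-\infty$. It is unique up to a factor, which is fixed by $\hat r^{d-1}/\xi\to d-1$ at $+\infty$. Equation (4.1) then gives

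$$
Y(\hat r^{-d})=\frac1{\hat r^2}\frac{d\hat r}{d\xi}. \tag{5.1}
$$

This determines $Y$ on the positive axis, and therefore all its Taylor coefficients at $w=0$. The profile of one scalar operator thus fixes every quasi-topological coupling that enters the metric.

## 6 Conclusion and discussion

We have computed the bump that replaces the bouncing singularity in regular AdS black holes. Up to a holomorphic remainder, the correlator on the first real section is a Fourier transform of the interior reflection coefficient, weighted by the boundary factor $N$. For every core in the class (2.4), the limit $a\to0$ gives the profile (1.1), and this profile determines the core uniquely. The argument does not use the thermal product formula or an assumed pattern of Stokes lines.

Smoothness on the real section does not by itself establish that a black hole is regular. Property (C) also holds for a charged black hole, whose singularity lies beyond the inner horizon. This is consistent with the displacement of its bouncing singularity found in [7]. The information about the core is carried by the shape of the bump.

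Several questions remain open. At large $a$, our formula covers only the part of the real section selected by $4\Sigma$. We have worked at zero momentum, because the analogue of (2.5) with momentum does not give a bound uniform in $a$. We have also not examined the singularities on higher real sections found in [1]. They would require an evaluation of the $b^2$ term in (3.7), which we only bounded. Finally, we expect the continuation of $\hat R$ to complex frequency to describe the crossover between the AdS-Schwarzschild QNMs and those of [1], but we have not derived this.

## A Tortoise plane of AdS-Schwarzschild black holes

In this appendix we prove (A) and (B) at $a=0$, for $K=0,1$ and all $m>0$. We denote the horizon radius by $r_h$.

Put $r=se^{-i\vartheta}$ and $\alpha=\pi/(d-1)$. The real and imaginary parts of $f_0/r=0$ combine to give

$$-\frac{s}{L^2}\sin2\vartheta=m\,s^{1-d}\sin\big((d-2)\vartheta\big).$$

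For $0<\vartheta\le\alpha$ the left side is nonpositive and the right side is positive. So $f_0$ has no zero in this wedge.

The map $z(r)$ sends the exterior to the positive axis, and the interior to the half-line $z_*+\mathbb R_+$. It sends the ray $\vartheta=\alpha$ to a curve from $0$ to $z_*$. As $s$ decreases, the tangent to this curve is a positive multiple of

$$
\cos\alpha\,\Big(K+\frac{s^2}{L^2}\Big)+ms^{2-d}+i\sin\alpha\,\Big(\frac{s^2}{L^2}-K\Big).
$$

The real part is positive, so $x_*>0$ and the curve is a graph over $0<\mathrm{Re}\,z<x_*$. The slope decreases strictly as long as it is positive, and it never becomes positive again. The curve therefore lies strictly above the chord $[0,z_*]$, apart from its endpoints.

By the argument principle, $z(r)$ maps the wedge conformally onto the region bounded by this curve and the two half-lines. Schwarz reflection in the half-lines extends $v=1/r$ to $\mathrm{Re}\,z>x_*$. Let $\theta_*=\arg z_*$. It follows that the only singular points of $q$ in the closed sector $|\arg z|\le\theta_*$ are $z_*$ and its complex conjugate. In particular, $q$ is holomorphic near the segment $[0,3z_*/4]$.

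We now choose $\theta$ slightly below $\theta_*$ and set

$$\delta\sin\theta=\tfrac34|z_*|\sin(\theta_*-\theta).$$

The upper edge of $\Sigma$ then crosses the chord at $3z_*/4$. So $z_*\notin\Sigma$, while $z_*/2$ is interior to $\Sigma$. Outside the sector $|\arg z|\le\theta_*$, the set $\Sigma$ consists of two thin triangles. They shrink onto $[0,3z_*/4]$ and its mirror image as $\theta\to\theta_*$. This proves (A).

For (B), note that $r^{d-1}f_0\ge r(r^d-r_h^d)/L^2$. For a normalizable field $\phi$,

$$\int_{r_h}^\infty r^{d-1}|\phi|^2dr=-\frac2d\,\mathrm{Re}\int_{r_h}^\infty(r^d-r_h^d)\,\bar\phi\,\partial_r\phi\,dr .$$

The Cauchy–Schwarz inequality then gives the Hardy inequality

$$
\int_{r_h}^\infty r^{d-1}\big(f_0|\partial_r\phi|^2+M^2|\phi|^2\big)dr\ge\frac{\nu^2}{L^2}\int_{r_h}^\infty r^{d-1}|\phi|^2dr .
$$

This excludes zeros of $\mathcal J$ at $\omega=0$ and in the upper half-plane. Other real zeros are excluded by $[h_{-\omega},h_\omega]=2i\omega$.

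## B Uniform bound on the interior potential

In this appendix we prove (4.3). We write $\asymp$ for two-sided bounds with constants independent of $a$. Fix a small radius $r_0$ and a large number $\Lambda$.

First consider $K\Lambda\sqrt a<r\le r_0$, and let $D=dx/d\log r=r/F$. After narrowing the sector on which $Y$ is defined, we have $|Y(w)|\asymp|w|/(1+|w|)$ there. Hence, in a fixed sector around the positive $r$ axis,

$$|D|\asymp\frac a{|r|}+\frac{|r|^{d-1}}m .$$

We integrate from $r_a$, where $x-x_*=O(\epsilon)$. On the real axis this gives $\epsilon+|x-x_*|\le{\rm const}\cdot D$.

Cauchy's estimate gives $dD/d\log r=O(D)$ in a smaller sector. By the inverse function theorem, $\log r(x)$ extends holomorphically to a disc of radius ${\rm const}\cdot D$ around each real $x$, and $|D|$ changes only by a bounded factor on this disc. There

$$
V_{\rm in}=\frac{(d-1)^2}{4D^2}-\frac{d-1}{2D^3}\frac{dD}{d\log r}-M^2F=O(D^{-2}),
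$$

because $FD^2=rD$ is bounded. This proves (4.3) in the first region.

For $r\ge r_0$ the geometry converges to AdS-Schwarzschild away from its singularity. The potential is holomorphic in a fixed strip and decays exponentially as $x\to+\infty$, uniformly in $a$. So (4.3) holds here as well.

For $K=1$ there remains the region from the inner horizon to $\Lambda\sqrt a$. We rescale $r=\sqrt a\,\tilde r$ and $x-x_*=\sqrt a\,\tilde x$. Since $w\to\infty$, we have $F\to\tilde r^2-1$ uniformly on a complex neighborhood of $[1,\Lambda]$. Thus $aV_{\rm in}$ is holomorphic in a fixed strip of $\tilde x$ and decays exponentially as $\tilde x\to-\infty$, uniformly in $a$. At the edge of this region $\tilde x=O(1)$, and $\sqrt a\gg\epsilon$ for $d\ge3$. This completes the proof of (4.3).
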